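\documentclass[reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\K}{{\mathcal K}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The cohomology of a graph, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillemin and Zara showed that the dimensions of the cohomology groups
of a graph with an axial function can be found, up to a controlled
error, by counting descending edges at the vertices. We give a short
proof, in which the congruences that define the cohomology are imposed
one edge at a time. It uses only a dimension count and unique
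factorization, and in the three-independent case it gives the exact
formula in every degree.
\end{abstract}

\maketitle

\subsection*{Introduction}

By a theorem of Goresky, Kottwitz and MacPherson \cite{GKM}, the
equivariant cohomology of many torus actions can be read off from a
graph whose edges are labeled by linear forms. In \cite{GZ1} Guillemin
and Zara asked how much of the resulting theory holds for labeled graphs
with no manifold behind them. Their answer culminates in a theorem
\cite[\S2.10]{GZ1} which expresses the dimensions of the cohomology
groups in terms of combinatorial Betti numbers. The purpose of this
article is to give a simple proof of that theorem.

The article has two parts. Part~1 is expository: sections
\ref{sec:axial} and \ref{sec:betti} contain the definitions, and section
\ref{sec:statement} the theorem and an account of earlier work on it.
The proof occupies sections \ref{sec:edges} and \ref{sec:polygons} of
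part~2. Its idea is that each new edge cuts down the space of solutions
by an ideal in a polynomial ring. This ideal contains an obvious product
of linear forms, and the Betti numbers give the answer one would get if
it contained only the multiples of that product. Walking around polygons
shows that, in the three-independent case, this is all it contains.

The last two sections are not needed for the proof. In section
\ref{sec:planes} the same count yields a later theorem of Guillemin and
Zara, which reduces the general case to planar subgraphs. In section
\ref{sec:local} we obtain the two localization theorems of \cite{GZ1}
from a single identity.

\setcounter{section}{1}
\subsection{Axial functions and cohomology}
\label{sec:axial}

Let $\fg$ be a real vector space of dimension $n$ and let $S=S(\fg^*)$,
with real or complex coefficients. Put $s_k=\dim S^k$, so that $s_k=0$
for $k<0$. Let $\Gamma$ be a finite simple $d$-valent graph with vertex
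set $V$.

\begin{definition}
An \emph{axial function} assigns a non-zero vector
$\alpha_{p,e}\in\fg^*$ to each vertex $p$ and each edge $e$ at $p$,
subject to three axioms.
\begin{enumerate}
\item[(A1)] If $e$ joins $p$ and $q$, then $\alpha_{q,e}=-\alpha_{p,e}$.
\item[(A2)] The vectors at any one vertex are pairwise linearly
independent.
\item[(A3)] If $e$ joins $p$ and $q$, the other edges at $p$ can be
matched with the other edges at $q$ so that the vectors of matched edges
are congruent modulo $\alpha_{p,e}$.
\end{enumerate}
\end{definition}

When the sign does not matter we write $\alpha_e$ and call it the
\emph{label} of $e$. The quotient $S_e=S/\alpha_eS$ is a polynomial ring
in $n-1$ variables. The \emph{cohomology ring} $H(\Gamma,\alpha)$
consists of the maps $f:V\to S$ such that
\begin{equation}
\label{eq:cong}
f(p)\equiv f(q) \pmod{\alpha_e}
\end{equation}
for every edge $e$, with endpoints $p$ and $q$. Those with values in
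$S^k$ form $H^{2k}(\Gamma,\alpha)$.

For a subspace $\Pi\subset\fg^*$, let $\Gamma_\Pi$ be the graph obtained
by keeping only the edges whose labels lie in $\Pi$. (In \cite{GZ1} it
is called $\Gamma_\fh$, where $\fh$ is the annihilator of $\Pi$.) Along
an edge of $\Gamma_\Pi$, the matching in (A3) preserves membership in
$\Pi$. Hence each connected component of $\Gamma_\Pi$ has constant
valence.

\subsection{Orientations and Betti numbers}
\label{sec:betti}

Fix $\xi\in\fg$ on which no label vanishes, and direct the edge $e$ away
from the endpoint $p$ for which $\alpha_{p,e}(\xi)>0$. The
\emph{no-cycle condition} for $\xi$ says that there is no directed
cycle. We assume it until section \ref{sec:local}, and we fix a total
order on $V$ in which every edge is directed from its lower vertex to
its upper vertex.

The \emph{index} $\sigma_p$ is the number of edges $e$ at $p$ with
$\alpha_{p,e}(\xi)<0$, that is, the number of neighbors of $p$ lying
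below $p$. The \emph{Betti number} $\beta_r$ is the number of vertices
of index $r$. The Betti numbers of a subgraph are defined by counting
neighbors within the subgraph; thus its zeroth Betti number is its
number of local minima. By an argument of Bolker \cite[\S2.8]{GZ1}, the
Betti numbers of $\Gamma$ and of the components of $\Gamma_\Pi$ do not
depend on $\xi$. We will count with the one vector $\xi$ throughout.

\subsection{The Guillemin--Zara theorem}
\label{sec:statement}

For the graph of a Hamiltonian torus action, Morse theory shows that the
\emph{defect}
\begin{equation}
\label{eq:defect}
D_k=\sum_r\beta_r\,s_{k-r}-\dim H^{2k}(\Gamma,\alpha)
\end{equation}
vanishes. For an abstract graph it need not. Call a family of vectors
\emph{$l$-independent} if any $l$ or fewer of them are linearly
independent. (The words ``or fewer'' matter only when $d<l$. They are
tacit in \cite{GZ1}, and we show in the appendix that the theorem is
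false without them.)

\begin{theorem}[{\cite[\S2.10]{GZ1}}]
\label{th:GZ}
Assume the no-cycle condition, let $l\geq1$, and suppose that
\begin{enumerate}
\item for every subspace $\Pi\subset\fg^*$ of dimension less than $l$,
each connected component of $\Gamma_\Pi$ has zeroth Betti number $1$;
\item the labels at each vertex are $l$-independent.
\end{enumerate}
Then $D_k=O(k^{n-1-l})$. If $l=n$, then $D_k=0$ for $k>d-n$.
\end{theorem}

We will prove it in the following stronger form.

\begin{theorem}
\label{th:main}
Assume the no-cycle condition.
\begin{enumerate}
\item[(a)] One always has $D_k\geq0$ and $D_k=O(k^{n-3})$. If $n\leq2$,
then $D_k=0$ for $k>d-n$.
\item[(b)] If hypotheses {\rm(1)} and {\rm(2)} hold for $l=3$, then
$D_k=0$ for every $k$.
\end{enumerate}
\end{theorem}

Part (a) contains Theorem \ref{th:GZ} for $l\leq2$. Part (b) contains it
for $l\geq3$, since the hypotheses for such an $l$ imply those for
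$l=3$.

Both statements are known; what we offer is the proof. The proof of
Theorem \ref{th:GZ} in \cite{GZ1} filters the cohomology by supports,
produces classes from the Thom classes of the subgraphs $\Gamma_\Pi$,
and then estimates an ideal generated by products of labels, using its
zero set and a double induction. Guillemin and Zara removed the error
term in the three-independent case in \cite{GZ2}, by developing graph
versions of symplectic reduction, of the blow-up--blow-down theorem and
of Kirwan surjectivity. They went beyond three-independence in
\cite{GZ3}, using cross-sections which are hypergraphs, and McDaniel
\cite{McD} extended that method to more general axial functions. None of
these constructions is used below.

Our argument has several antecedents. Induction along an ordering of the
vertices is in \cite[\S2.9]{GZ1}. For $n=2$, Luo \cite[\S3]{Luo} bounds
the rank of the edge conditions by deleting vertices one at a time.
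Braden and MacPherson \cite{BM} show, for sheaves on the moment graphs
of varieties, that under three-independence the relations coming from
paths in planar subgraphs are the only ones; our use of polygons is an
elementary counterpart of this. Finally, adding one linear form at a
time and examining an ideal modulo that form is familiar from Terao's
work on free arrangements \cite{Te}.

\setcounter{section}{2}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\subsection{Imposing the congruences}
\label{sec:edges}

List the edges of $\Gamma$ in increasing order of their upper vertices,
breaking ties arbitrarily. Let $e$ be an edge, with upper vertex $p$ and
lower vertex $q$. Let $M_e$ be the graded $S$-module of maps $f:V\to S$
which satisfy (\ref{eq:cong}) for all the edges \emph{before} $e$, and
let $I_e$ be the image of
\[
\delta_e:M_e\longrightarrow S_e,\qquad
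\delta_ef=f(p)-f(q) \bmod \alpha_e .
\]
It is a graded ideal of $S_e$. Let $e_1,\dots,e_j$ be the edges at $p$
which come before $e$. All of them descend from $p$. Put
\[
w_e=\alpha_{e_1}\cdots\alpha_{e_j} \bmod \alpha_e ,
\]
the empty product being $1$. By (A2), $w_e\neq0$.

\begin{lemma}
\label{lem:count}
For every edge $e$ one has $w_eS_e\subset I_e$, and
\begin{equation}
\label{eq:key}
D_k=\sum_e\dim\,(I_e/w_eS_e)^k .
\end{equation}
\end{lemma}

\begin{proof}
The map equal to $\alpha_{e_1}\cdots\alpha_{e_j}$ at $p$ and to zero
elsewhere lies in $M_e$, and $\delta_e$ sends it to $w_e$. This proves
the inclusion.

For the first edge, $M_e$ consists of all maps $V\to S$. The kernel of
$\delta_e$ is the module attached to the next edge, or is
$H(\Gamma,\alpha)$ if $e$ is the last edge. Hence
\begin{equation}
\label{eq:actual}
\dim H^{2k}(\Gamma,\alpha)=|V|\,s_k-\sum_e\dim I_e^k .
\end{equation}
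On the other hand $\dim(w_eS_e)^k=\dim S_e^{k-j}=s_{k-j}-s_{k-j-1}$. As
$e$ runs over the edges with upper vertex $p$, the number $j$ runs over
$0,\dots,\sigma_p-1$, so these dimensions add up to
$s_k-s_{k-\sigma_p}$. Summing over $p$ gives
\begin{equation}
\label{eq:expected}
\sum_r\beta_r\,s_{k-r}=|V|\,s_k-\sum_e\dim(w_eS_e)^k .
\end{equation}
Subtract (\ref{eq:actual}) from (\ref{eq:expected}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
The term of $e$ in (\ref{eq:key}) lies between $0$ and
\[
\dim(S_e/w_eS_e)^k=\dim S_e^k-\dim S_e^{k-j}.
\]
If $n\geq2$, then $\dim S_e^k$ is, for $k\geq0$, a polynomial in $k$ of
degree $n-2$, so this difference is $O(k^{n-3})$. If $n=2$ it vanishes
for $k\geq j$, and $j\leq d-1$. If $n=1$, then $j=0$ by (A2) and it
vanishes for all $k$.
\end{proof}

\subsection{The role of the polygons}
\label{sec:polygons}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
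Keep the notation above and let $f\in M_e$. By (\ref{eq:key}) it is
enough to show that $w_e$ divides $\delta_ef$. By three-independence,
the images of $\alpha_{e_1},\dots,\alpha_{e_j}$ in $S_e$ are non-zero
linear forms, no two of them proportional. Since $S_e$ has unique
factorization, it is enough to show that each of them divides
$\delta_ef$.

Fix $i$, let $\Pi$ be the plane spanned by $\alpha_e$ and
$\alpha_{e_i}$, and let $C$ be the component of $\Gamma_\Pi$ containing
$p$. By three-independence, $e$ and $e_i$ are the only edges of $C$ at
$p$. As $C$ has constant valence, it is a polygon. Local minima and
local maxima alternate around a polygon, so by hypothesis (1) $C$ has
just one local maximum. Since $e$ and $e_i$ both descend from $p$, this
maximum is $p$, and all the other vertices of $C$ lie below $p$.
Consequently every edge of $C$ other than $e$ comes before $e$: this is
true of $e_i$ by definition, and the remaining edges have their upper
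vertices below $p$.

Now walk from $p$ to $q$ around $C$, avoiding $e$. At each step $f$
changes by a multiple of a label, and the label lies in $\Pi$. Therefore
\[
f(p)-f(q)\in\alpha_eS+\alpha_{e_i}S ,
\]
which says that the image of $\alpha_{e_i}$ divides $\delta_ef$.
\end{proof}

This completes the proof of Theorem \ref{th:main}, and with it the proof
of Theorem \ref{th:GZ}.

\subsection{Planar subgraphs and bases}
\label{sec:planes}

Lemma \ref{lem:count} uses only (A2) and the ordering of the vertices,
so it applies to every subgraph of $\Gamma$. Call a subgraph
\emph{exact} if its defect, computed with coefficients in $S$, vanishes
for all $k$. By the lemma, $\Gamma$ is exact if and only if $I_e=w_eS_e$
for every $e$. The following is the main theorem of \cite{GZ3}, in its
numerical form; see also \cite{McD}.

\begin{theorem}
Let $n\geq2$. Then $\Gamma$ is exact if and only if $\Gamma_\Pi$ is
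exact for every plane $\Pi\subset\fg^*$. In that case $H(\Gamma,\alpha)$
is a free $S$-module with $\beta_r$ generators in $H^{2r}(\Gamma,\alpha)$.
\end{theorem}

\begin{proof}
Give the edges of $\Gamma_\Pi$ the induced order. For an edge $e$ and a
plane $\Pi$ containing $\alpha_e$, let $M_e^\Pi$, $I_e^\Pi$ and
$w_e^\Pi$ be the objects of section \ref{sec:edges} formed in
$\Gamma_\Pi$. The linear factors of $w_e^\Pi$ lie on the line
$\Pi/\RR\alpha_e$. Hence, as $\Pi$ varies, the $w_e^\Pi$ are pairwise
coprime, and their product is $w_e$. Also $I_e\subset I_e^\Pi$. So if
every $\Gamma_\Pi$ is exact, every element of $I_e$ is divisible by
$w_e$, and $\Gamma$ is exact.

Conversely, suppose that $\Gamma$ is exact, and let $u$ be the product
of all the labels of $\Gamma$ which are not in $\Pi$. Then
$uM_e^\Pi\subset M_e$, so $uI_e^\Pi\subset w_eS_e\subset w_e^\Pi S_e$.
The image of $u$ in $S_e$ is coprime to $w_e^\Pi$, and therefore
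$I_e^\Pi=w_e^\Pi S_e$.

We construct a basis by Newton interpolation. Given a vertex $v$, let
$f$ be zero away from $v$ and let $f(v)$ be the product of the labels of
the edges descending from $v$. Then $f$ satisfies (\ref{eq:cong}) for
the edges whose upper vertex is at most $v$. Go through the remaining
edges in order. On reaching $e$ one has $\delta_ef=hw_e$ for some
homogeneous $h\in S$; subtract $h\alpha_{e_1}\cdots\alpha_{e_j}$ from
$f(p)$. This secures the congruence for $e$ and preserves the earlier
ones. The result is a class $\tau_v\in H^{2\sigma_v}(\Gamma,\alpha)$
which is zero below $v$ and non-zero at $v$. The $\tau_v$ are therefore
independent over $S$, and they span because $D_k=0$.
\end{proof}

\begin{remark}
For a graph with labels in a plane $\Pi$, it makes no difference to
exactness whether the coefficients are taken in $S(\Pi)$ or in $S$.
Passing from the first to the second adjoins $n-2$ variables which occur
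in no label, and so multiplies the series $\sum D_kt^k$ by
$(1-t)^{2-n}$.
\end{remark}

\subsection{The localization theorems}
\label{sec:local}

The graph versions of the Atiyah--Bott--Berline--Vergne and
Jeffrey--Kirwan theorems are treated in \cite[\S\S2.4--2.7]{GZ1}, where
partial fractions are used to compute residues. If one keeps the whole
partial fraction decomposition, both theorems follow at once. The
no-cycle condition is not needed here.

Let $S_\xi\subset S$ be the symmetric algebra of the annihilator of
$\xi$, and choose $x\in\fg^*$ with $x(\xi)=1$, so that $S=S_\xi[x]$. For
an edge $e$, let $\K_e:S\to S_\xi$ be the substitution of the root of
$\alpha_e$ for $x$; its kernel is $\alpha_eS$. Given
$f\in H^{2k}(\Gamma,\alpha)$ and an endpoint $p$ of $e$, put
\[
c_e=\frac{\K_ef(p)}{\prod_{e'\ni p,\ e'\neq e}\K_e\alpha_{p,e'}} .
\]
The denominator is non-zero by (A2). By (A3) and (\ref{eq:cong}), $c_e$
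is the same for both endpoints. Let $\Res_\xi$ denote the coefficient of
$x^{-1}$ in the expansion of a rational function at $x=\infty$. For
$U\subset V$, let $\partial U$ be the set of pairs $(p,e)$ such that $e$
joins $p\in U$ to a vertex outside $U$.

\begin{theorem}
The sum $\sum_{p\in V}f(p)/\prod_{e\ni p}\alpha_{p,e}$ lies in
$S^{k-d}$. Moreover, for every $U\subset V$,
\begin{equation}
\label{eq:JK}
\sum_{(p,e)\in\partial U}\frac{c_e}{\alpha_{p,e}(\xi)}
=\sum_{p\in U}\Res_\xi\frac{f(p)}{\prod_{e\ni p}\alpha_{p,e}}
\ \in\ S_\xi^{k-d+1}.
\end{equation}
\end{theorem}

\begin{proof}
As a polynomial in $x$, the product $\prod_{e\ni p}\alpha_{p,e}$ has
simple roots and a constant leading coefficient. Hence
\[
\frac{f(p)}{\prod_{e\ni p}\alpha_{p,e}}
=g_p+\sum_{e\ni p}\frac{c_e}{\alpha_{p,e}},\qquad g_p\in S^{k-d}.
\]
Sum over $p\in U$. By (A1) the two terms of an edge with both endpoints
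in $U$ cancel, which leaves
\[
\sum_{p\in U}\frac{f(p)}{\prod_{e\ni p}\alpha_{p,e}}
=\sum_{p\in U}g_p+\sum_{(p,e)\in\partial U}\frac{c_e}{\alpha_{p,e}} .
\]
For $U=V$ this is the first assertion. Taking $\Res_\xi$ gives the
equality in (\ref{eq:JK}). The residues lie in $S_\xi^{k-d+1}$ because
each $1/\alpha_{p,e}$ expands with coefficients in $S_\xi$.
\end{proof}

When the no-cycle condition holds and $U$ is the set of vertices below a
given level, (\ref{eq:JK}) is the Jeffrey--Kirwan formula of
\cite[\S2.7]{GZ1}.

\subsection*{Appendix: The meaning of $l$-independence for $d<l$}

Planar graphs with $\beta_0=1$ which are not exact were found by
McDaniel \cite[\S4]{McD}. Here is an example of this kind. Number the
vertices of a regular heptagon cyclically by $\ZZ/7$, join $i$ to
$i\pm1$ and $i\pm3$, and let $\alpha_{p,e}$ be the vector from $p$ to
the other endpoint of $e$. Axioms (A1) and (A2) are clear, and the
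reflection in the perpendicular bisector of $e$ gives (A3). A suitable
linear function orders the vertices as $0,1,6,2,5,3,4$, with indices
$0,1,1,2,3,3,4$. Thus $\beta_0=1$ and $\beta_1=2$.

For $f\in H^2(\Gamma,\alpha)$ write $f(q)-f(p)=\lambda_e\alpha_{p,e}$.
The scalars $\lambda_e$ agree on the three sides of any triangle. The
triangles $\{i,i+3,i+6\}$ cover all the edges, and those for $i$ and
$i+3$ share a side. So $\lambda_e$ is constant,
$\dim H^2(\Gamma,\alpha)=n+1$, and $D_1=1$.

Now place the heptagon in a space $\fg^*$ of dimension $n=5$. Every
component of every $\Gamma_\Pi$ is a point, an edge or $\Gamma$ itself,
so hypothesis (1) holds for $l=5$. As $d=4$, hypothesis (2) would hold
vacuously if it referred only to sets of exactly five labels. Yet
$D_1\neq0$, and by the remark in section \ref{sec:planes} $D_k$ grows
like $k^2$. Both conclusions of Theorem \ref{th:GZ} would then fail.

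\end{document}
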